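\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}

\title{Upper bound theorems for Cartesian products of convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ Cartesian products of $t$ convex sets in $\R^d$, no $\omega+1$ of which have a common point. For $\omega\ge td$, Chakraborti, Kim, Kim, Kim and Liu found the largest possible number of intersecting $(d+1)$-tuples. They asked whether their extremal family is also extremal for larger tuples, as Eckhoff had shown for $d=1$.

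We prove that it maximizes the number of intersecting $k$-element multisets for all $k$, $t$ and $d$. This gives the optimal fractional Helly theorem for $k$-tuples of Cartesian products for every $k\ge d+1$. For $k$-tuples without repetitions we prove the predicted bound exactly when $t=2$, and for every $t$ after an additive change of $(t-2)d$ in $\omega$. We also give sharp bounds for factors of different dimensions. The counting results hold for intersections of arbitrary Leray complexes.
\end{abstract}

\section{Introduction}
We call a family of non-empty sets \emph{intersecting} if some point lies in all of its members. Families are finite and may have repeated members. By Helly's theorem, a family of convex sets in $\R^d$ is intersecting once every subfamily of size at most $d+1$ is. Katchalski and Liu~\cite{KL79} showed that a positive proportion of intersecting $(d+1)$-tuples already forces an intersecting subfamily of linear size.

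The optimal form of this fractional Helly theorem comes from the upper bound theorem of Kalai~\cite{Kal84} and Eckhoff~\cite{Eck85}. Let $n\ge\omega\ge d$, and consider $n$ convex sets in $\R^d$ of which no $\omega+1$ intersect. Then, for all $k$ simultaneously, the number of intersecting $k$-tuples is maximized by $\omega-d$ copies of $\R^d$ together with $n-\omega+d$ hyperplanes in general position. In this paper we prove results of this kind for Cartesian products.

\subsection{Cartesian products of convex sets}
Let $\cF_{t,d}$ consist of all sets $A_1\times\dots\times A_t$ with $A_1,\dots,A_t\subseteq\R^d$ non-empty and convex. For axis-parallel boxes, that is for $d=1$, Eckhoff~\cite{Eck88} proved an upper bound theorem for tuples of every size. B\'ar\'any and Kalai~\cite[Problem 3.7]{BK} proposed studying general products. Chakraborti, Kim, Kim, Kim and Liu~\cite{CKKKL} then obtained the optimal fractional Helly theorem for $(d+1)$-tuples in $\cF_{t,d}$. Our first result extends it to tuples of every size.

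Throw $k$ balls independently into bins $0,1,\dots,t$, where bin $0$ has probability $\beta$ and each other bin has probability $(1-\beta)/t$. Let $\pi_k(\beta)$ be the probability that each of the bins $1,\dots,t$ receives at most $d$ balls. For $k\ge d+1$ this is a non-constant polynomial which is non-decreasing on $[0,1]$. It is therefore a bijection from $[0,1]$ to $[\pi_k(0),1]$.

\begin{theorem}\label{thm:frac}
Let $n\ge k\ge d+1$ and $\alpha\in(\pi_k(0),1]$. If a family of $n$ members of $\cF_{t,d}$ has at least $\alpha\binom nk$ intersecting $k$-tuples, then it has an intersecting subfamily of size at least $\pi_k^{-1}(\alpha)\,n$. Both the range of $\alpha$ and the constant $\pi_k^{-1}(\alpha)$ are best possible.
\end{theorem}

Since $\pi_{d+1}(\beta)=1-(1-\beta)^{d+1}/t^d$, the case $k=d+1$ is the theorem of~\cite{CKKKL}. For products of two planar convex sets,
\[\pi_4(\beta)=1-(1-\beta)^3+\tfrac38(1-\beta)^4,\]
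so the threshold density of intersecting quadruples is $3/8$. The result for triples, combined with the Kruskal--Katona theorem, applies only above $(3/4)^{4/3}\approx0.68$.

\subsection{Intersections of $d$-Leray complexes}
All simplicial complexes below are finite and contain the empty set. For a complex $K$, we write $f_j(K)$ for the number of faces of size $j+1$, $\omega(K)$ for the largest size of a face, and $K[W]$ for the subcomplex induced on $W$. The complex is \emph{$d$-Leray} if $\tilde H_i(K[W];\mathbb Q)=0$ for all $W$ and all $i\ge d$. The \emph{nerve} of a family is the complex of its intersecting subfamilies. Nerves of convex sets in $\R^d$ are $d$-Leray. Hence the nerve of a family in $\cF_{t,d}$ is an intersection of $t$ $d$-Leray complexes, one for each factor.

The extremal examples are as follows. Let $d_1,\dots,d_t$ be positive integers, let $n\ge\omega\ge\sum_i d_i$, and let $h_1,\dots,h_t\ge0$ be integers with sum $n-\omega$. Take disjoint sets $V_0,\dots,V_t$ with $|V_0|=\omega-\sum_i d_i$ and $|V_i|=h_i+d_i$ for $i\in[t]$. The sets having at most $d_i$ elements in $V_i$ for every $i\in[t]$ form a complex on $n$ vertices whose largest faces have size $\omega$. We call it a \emph{hyperplane complex} of type $(d_1,\dots,d_t)$ with parameters $(n,\omega)$.

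This complex is the nerve of a family of products in $\prod_i\R^{d_i}$. The vertices of $V_0$ are copies of the whole space, and those of $V_i$ are preimages of hyperplanes in general position in the $i$-th factor. When all $d_i$ equal $d$ and the $h_i$ differ by at most one, we denote the complex by $E_d(n,t,\omega)$. It is called $K_d(n,t,\omega-d)$ in~\cite{CKKKL}, whose main theorem is the following.

\begin{theorem}[\cite{CKKKL}]\label{thm:old}
Let $n\ge\omega\ge td$, and let $K$ be an intersection of $t$ $d$-Leray complexes on the same $n$ vertices with $\omega(K)\le\omega$. Then $f_d(K)\le f_d(E_d(n,t,\omega))$.
\end{theorem}

In \cite[Section 4.3]{CKKKL} it is suggested that the same inequality holds for every $f_j$. That paper also records Lew's observation that Eckhoff's argument gives this for $d=1$. To our knowledge the question has been open for all $t,d\ge2$.

Let $m_k(K)$ be the number of $k$-element multisets of vertices whose support is a face of $K$. For $k\ge1$ we have $m_k(K)=\sum_j\binom{k-1}{j}f_j(K)$; this is the Hilbert function of the Stanley--Reisner ring of $K$. Our main result says that $E_d(n,t,\omega)$ maximizes all of these numbers.

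\begin{theorem}\label{thm:main}
Under the assumptions of Theorem~\ref{thm:old},
\[m_k(K)\le m_k(E_d(n,t,\omega))\qquad\text{for every }k\ge0.\]
\end{theorem}

Adding faces of size at most $d$ does not change homology in dimensions $d$ and above. We may therefore add all such faces to each of the $t$ complexes, and the case $k=d+1$ then becomes Theorem~\ref{thm:old}. For the individual face numbers we prove the following.

\begin{theorem}\label{thm:faces}
Under the assumptions of Theorem~\ref{thm:old}, $f_j(K)\le f_j(E_d(n,t,\omega))$ holds in each of the following cases:
\begin{enumerate}[(a)]
\item $t=2$, for every $j$;
\item $t\ge2$ and $\omega(K)\le\omega-(t-2)d$, for every $j$;
\item $j=d+1$ or $j=\omega-1$, for every $t$.
\end{enumerate}
\end{theorem}

Thus the question of~\cite{CKKKL} is answered completely for two factors. For $t\ge3$ and $d+2\le j\le\omega-2$ we have not been able to remove the term $(t-2)d$ in (b).

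\subsection{Factors of different dimensions}
The problem of B\'ar\'any and Kalai allows the factors to have different dimensions, and our method gives sharp results there too. Write $f_K(x)=\sum_{\sigma\in K}x^{|\sigma|}$ for the \emph{face polynomial} of $K$.

\begin{theorem}\label{thm:mixed}
Let $n\ge\omega\ge d_1+\dots+d_t$. For $i\in[t]$ let $K_i$ be a $d_i$-Leray complex on $[n]$, and suppose that $K=\bigcap_iK_i$ satisfies $\omega(K)\le\omega$. Let $J$ range over the hyperplane complexes of type $(d_1,\dots,d_t)$ with parameters $(n,\omega)$.
\begin{enumerate}[(a)]
\item For every real $x>0$ we have $f_K(x)\le\max_Jf_J(x)$.
\item If $t=2$, then $f_j(K)\le\max_Jf_j(J)$ for every $j$.
\end{enumerate}
\end{theorem}

With $x=1$, part (a) determines the largest possible total number of intersecting subfamilies.

The proof of Theorem~\ref{thm:old} passes to one largest face of $K_1$ and continues with the other complexes inside it. To count larger tuples we must use many faces of $K_1$ at once. A partition of $K_1$ into Boolean intervals whose sizes are prescribed by algebraic shifting would allow this. Kalai conjectured that such partitions exist (see~\cite{DZ}), but the example of Duval, Goeckner, Klivans and Martin~\cite{DGKM} shows that they need not. We use a linear substitute, Lemma~\ref{lem:span}, in which the bottom of an interval is replaced by a product of linear forms. It is built on Kalai's algebraic shifting~\cite{Kal02} and the iterated homology of Duval and Rose~\cite{DR}. Its closest relative is the Boolean tree decomposition of Duval and Zhang~\cite{DZ}.

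Among related results, Kalai and Meshulam~\cite{KM} bounded the Leray number of an intersection, and McGinnis~\cite{McG} recently proved the optimal colorful fractional Helly theorem for a single Leray complex. We use neither.

\medskip
\noindent\textbf{Organization.} In Section~\ref{sec:int} we state the key step, Lemma~\ref{lem:key}, and deduce all our theorems from it. Section~\ref{sec:key} contains its proof. Section~\ref{sec:rmk} discusses what remains open.

\section{Intersections of Leray complexes}\label{sec:int}
For polynomials in $x$, we write $p\preceq q$ if $q-p$ has non-negative coefficients. Throughout,
\[z=\frac{x}{1+x},\qquad\text{so that}\qquad x=\frac z{1-z}\quad\text{and}\quad(1-z)(1+x)=1.\]
Note that $z^i(1+x)^\omega\succeq0$ for $0\le i\le\omega$. Expanding in powers of $z$ gives $f_K=\sum_km_k(K)z^k$.

\subsection{Hyperplane complexes}
For $h\ge0$ put
\[P^d_h=P^d_h(z)=\sum_{s=0}^dp_{h,s}z^s,\qquad p_{h,s}=\prod_{i=1}^s\frac{h+i-1}{i}.\]
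Here $p_{h,s}$ is the number of $s$-element multisets from $[h]$. The coefficients of $P^d_{h+1}$ are the partial sums of those of $P^d_h$, so
\begin{equation}\label{eq:rec}
(1-z)P^d_{h+1}=P^d_h-P^d_h(1)\,z^{d+1}.
\end{equation}

For a set $\rho\subseteq[n]$, let $a\ge0$ be maximal with $[a]\subseteq\rho$. The \emph{level} of $\rho$ is $s(\rho)=|\rho|-a$. Send $\rho=\{v_1<\dots<v_m\}$ to the multiset $M(\rho)$ of the positive numbers among $v_1-1,\dots,v_m-m$. For $s\le m$, this is a bijection from the $m$-subsets of $[n]$ of level $s$ to the $s$-element multisets from $[n-m]$.

Complete each subset of $[h+d]$ of size at most $d$ to a $d$-set by adding the smallest missing elements. The sets whose completion is a given $d$-set of level $s$ have generating function $x^s(1+x)^{d-s}$. Hence $\sum_{i\le d}\binom{h+d}{i}x^i=(1+x)^dP_h^d$, and a hyperplane complex has face polynomial
\begin{equation}\label{eq:join}
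(1+x)^\omega\prod_{i\in[t]}P^{d_i}_{h_i}.
\end{equation}
Let $F_t(n,\omega)$ be the face polynomial of $E_d(n,t,\omega)$. By \eqref{eq:join},
\begin{equation}\label{eq:shift}
z^sF_t(n,\omega)=x^sF_t(n-s,\omega-s)\qquad\text{whenever }\omega-s\ge td.
\end{equation}

\begin{proposition}\label{prop:bal}
Every hyperplane complex $J$ of type $(d,\dots,d)$, with $t$ entries and parameters $(n,\omega)$, satisfies $f_J\preceq F_t(n,\omega)$.
\end{proposition}
\begin{proof}
Let $h\le u$. By \eqref{eq:rec},
\[P^d_{h+1}P^d_u-P^d_hP^d_{u+1}=z^{d+1}\,\frac{P^d_u(1)P^d_h-P^d_h(1)P^d_u}{1-z}.\]
The coefficient of $z^i$ in the fraction is $\sum_{a\le i<b\le d}(p_{h,a}p_{u,b}-p_{h,b}p_{u,a})$. It vanishes for $i\ge d$, and each term is non-negative by the product formula for $p_{h,s}$. So replacing two parts $(h,u+1)$ by $(h+1,u)$ increases \eqref{eq:join} by $(1+x)^\omega$ times a polynomial in $z$ with non-negative coefficients and degree at most $td\le\omega$. This increment is $\succeq0$. Repeat until the parts differ by at most one.
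\end{proof}

\subsection{Exterior face rings}
For a finite set $V$, let $\Lambda(V)$ be the real exterior algebra with generators $e_v$, $v\in V$, and basis $e_\rho$, $\rho\subseteq V$. We write its product by juxtaposition and call elements of degree one \emph{linear forms}. For a complex $X$ on $V$, let $\Lambda[X]$ be the quotient by the span of all $e_\rho$ with $\rho\notin X$, and let $\Lambda^k[X]$ be its part of degree $k$.

Let $V=[n]$, and let $\theta_1,\dots,\theta_n$ be linear forms whose $n^2$ coordinates are algebraically independent over $\mathbb Q$. Write $\theta_\rho$ for the ordered product of the $\theta_i$ with $i\in\rho$. The \emph{exterior algebraic shifting} $\Delta(X)$ consists of those $\rho$ for which $\theta_\rho\in\Lambda[X]$ is not in the span of the $\theta_{\rho'}$ with $|\rho'|=|\rho|$ and $\rho'$ lexicographically before $\rho$. We quote the following facts.

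\begin{theorem}[see \cite{Kal02,AH}]\label{thm:shift}
The family $\Delta(X)$ is a simplicial complex with the same face numbers as $X$. It is shifted: replacing a vertex of a face by a smaller vertex outside that face gives a face. If $X$ is $d$-Leray, then so is $\Delta(X)$.
\end{theorem}

The sets of a given size that contain $[a]$ form a lexicographic initial segment. Therefore
\begin{equation}\label{eq:mu}
\dim\theta_{[a]}\Lambda^s[X]=\mu(a,s):=\big|\{\rho\in\Delta(X):[a]\subseteq\rho,\ |\rho|=a+s\}\big|.
\end{equation}
We also need a standard consequence of Theorem~\ref{thm:shift}. As usual, a \emph{facet} is a maximal face.

\begin{lemma}\label{lem:level}
If $X$ is $d$-Leray, then every facet of $\Delta(X)$ has level at most $d$. If moreover $w\ge\max\{d,\omega(X)\}$, then every face of $\Delta(X)$ has at most $d$ elements larger than $w-d$.
\end{lemma}
\begin{proof}
Let $[a]\cup\sigma$ be a facet of level $s=|\sigma|\ge1$, so all elements of $\sigma$ exceed $a+1$. The set $[a+1]\cup\sigma$ is not a face. By shiftedness, deleting any element of $\sigma\cup\{a+1\}$ from it gives a face. A minimal non-face inside it therefore has at least $s+1$ elements, and it induces a sphere of dimension at least $s-1$. Hence $s\le d$.

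Finally, the number of elements larger than $w-d$ in a facet of size $a+s$ and level $s\ge0$ is at most $\max\{s,\,a+s-(w-d)\}\le d$.
\end{proof}

Let $L$ be a complex on a set $\tau$, and let $\phi\in\Lambda(\tau)$ be a non-zero product of $s$ linear forms, with $\phi=1$ if $s=0$. Define
\[g_{L,\phi}(x)=\sum_k\dim\big(\phi\,\Lambda^k[L]\big)\,x^k.\]
When $\phi=e_\sigma$ for a face $\sigma$, this is the face polynomial of the link of $\sigma$. In general we have three bounds.

\begin{lemma}\label{lem:g}
Let $|\tau|=m$ and $g=g_{L,\phi}$.
\begin{enumerate}[(i)]
\item $(1+x)^sg\preceq f_L$.
\item $g\preceq f_{L[\tau\setminus\sigma]}\preceq(1+x)^{m-s}$ for some $s$-element set $\sigma\subseteq\tau$.
\item If $L$ is $e$-Leray, $\omega(L)\le\omega$ and $s+e\le\omega\le m$, then $g\preceq(1+x)^{\omega-s}P^e_{m-\omega}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\phi=y_1\cdots y_s$, and for $C\subseteq[s]$ let $y_C$ be the corresponding ordered product.

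(i) Choose homogeneous elements $u_i\in\Lambda[L]$ such that the $\phi u_i$ form a basis of $\phi\Lambda[L]$. It suffices to show that the elements $y_Cu_i$ are linearly independent. Given a non-trivial relation, choose an inclusion-minimal $C$ that occurs in it and multiply by $y_{[s]\setminus C}$. All terms with other index sets vanish. What remains is a non-trivial relation among the $\phi u_i$, a contradiction.

(ii) Choose $\sigma$ so that $y_1,\dots,y_s$ and the $e_v$ with $v\in\tau\setminus\sigma$ form a basis of the linear forms. Then $\phi\Lambda[L]$ is spanned by the elements $\phi e_\rho$ with $\rho\subseteq\tau\setminus\sigma$, and those with $\rho\notin L$ are zero.

(iii) Identify $\tau$ with $[m]$. The matrix of multiplication by $\phi$ has entries that are integer polynomials in the coordinates of the $y_i$. Its rank in each degree is thus largest for $\phi=\theta_{[s]}$. By \eqref{eq:mu}, $g$ is at most the generating function of the sets $\rho\setminus[s]$ with $[s]\subseteq\rho\in\Delta(L)$. By Lemma~\ref{lem:level}, each of these subsets of $[m]\setminus[s]$ has at most $e$ elements larger than $\omega-e$. So they lie in the hyperplane complex of type $(e)$ with parameters $(m-s,\omega-s)$, and \eqref{eq:join} applies.
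\end{proof}

The case $s=0$ of (iii) is Kalai's upper bound theorem for Leray complexes. It gives the case $t=1$ of Theorems~\ref{thm:main}, \ref{thm:faces}(c) and~\ref{thm:mixed}(a).

\subsection{Proofs of the theorems}
Call a linear functional $\ell\colon\R[x,(1+x)^{-1}]\to\R$ \emph{positive} if $\ell(x^i)\ge0$ for all $i\ge0$. We use three examples: the coefficient $[x^k]$ in the expansion in $x$, the coefficient $[z^k]$ in the expansion in $z$, and evaluation at a positive value of $x$. The next lemma removes one complex from an intersection.

\begin{lemma}\label{lem:key}
Let $n\ge\omega\ge d$, let $X$ be a $d$-Leray complex on $[n]$, and let $K$ be a subcomplex of $X$. Let $\ell$ be a positive functional, and let $F_\omega,\dots,F_n$ be polynomials with $F_\omega=(1+x)^\omega$. Suppose that
\begin{enumerate}[(A)]
\item $\ell(x^sg_{K[\tau],\phi})\le\ell(z^sF_{|\tau|})$ whenever $\tau\in X$, $|\tau|>\omega$, and $\phi\in\Lambda(\tau)$ is a non-zero product of $s\le d$ linear forms;
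\item $\ell\big(z^s(F_{m-1}-(1-z)F_m)\big)\ge0$ whenever $\omega<m\le n$ and $0\le s<d$.
\end{enumerate}
Then $\ell(f_K)\le\max_{\omega\le m\le n}\ell(P^d_{n-m}F_m)$.
\end{lemma}

We postpone the proof to Section~\ref{sec:key}. For factors of equal dimension, only (A) has to be checked.

\begin{cor}\label{cor:key}
In the setting of Lemma~\ref{lem:key}, let $t\ge2$, $\omega\ge td$ and $F_m=F_{t-1}(m,\omega)$. If \textup{(A)} holds, then $\ell(f_K)\le\ell(F_t(n,\omega))$.
\end{cor}
\begin{proof}
For $m>\omega$ we have $F_{m-1}=(1+x)^\omega YP^d_u$ and $F_m=(1+x)^\omega YP^d_{u+1}$ for some $u\ge0$, where $Y$ is a product of $t-2$ polynomials $P^d_h$. By \eqref{eq:rec},
\[z^s\big(F_{m-1}-(1-z)F_m\big)=P^d_u(1)\,z^{s+d+1}Y(1+x)^\omega.\]
For $s<d$, the polynomial $z^{s+d+1}Y$ in $z$ has non-negative coefficients and degree at most $td\le\omega$. The right side is thus $\succeq0$, and (B) holds. Finally, $P^d_{n-m}F_m\preceq F_t(n,\omega)$ by Proposition~\ref{prop:bal}.
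\end{proof}

In the next three proofs, $K=K_1\cap\dots\cap K_t$ and $X=K_1$. We let $\tau,\phi,s$ be as in (A), and we put $m=|\tau|$, $L=K[\tau]$ and $g=g_{L,\phi}$. Since $\tau\in K_1$, the complex $L=K_2[\tau]\cap\dots\cap K_t[\tau]$ is an intersection of only $t-1$ Leray complexes. Also $\omega(L)\le\omega(K)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $t$, for all $k$ at once. Let $t\ge2$ and $\ell=[z^k]$. Since $x^s=z^s(1+x)^s$, Lemma~\ref{lem:g}(i) and the induction hypothesis give
\[[z^k]\,x^sg=[z^{k-s}]\,(1+x)^sg\le[z^{k-s}]\,f_L\le[z^{k-s}]\,F_{t-1}(m,\omega).\]
This is (A), and Corollary~\ref{cor:key} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
In both parts we apply Lemma~\ref{lem:key} with $d=d_1$. We take $F_m$ to be the face polynomial of a hyperplane complex of type $(d_2,\dots,d_t)$ with parameters $(m,\omega)$. By \eqref{eq:join}, each $P^{d_1}_{n-m}F_m$ is then one of the polynomials $f_J$. So it suffices to verify (A) and (B).

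(a) Use induction on $t$, and let $t\ge2$. Let $\ell$ be evaluation at the given $x>0$, and choose each $F_m$ with the largest value there. At this point, Lemma~\ref{lem:g}(i) and induction give $x^sg\le z^sf_L\le z^sF_m$, which is (A). If $m>\omega$, then $F_m$ has a factor $P^{d_i}_h$ with $h\ge1$, and $(1-z)P^{d_i}_h\le P^{d_i}_{h-1}$ by \eqref{eq:rec}. The maximality of $F_{m-1}$ now gives $(1-z)F_m\le F_{m-1}$, which implies (B).

(b) Here $\ell=[x^{j+1}]$ and $F_m=(1+x)^\omega P^{d_2}_{m-\omega}$. As $s+d_2\le\omega$, Lemma~\ref{lem:g}(iii) gives $x^sg\preceq z^sF_m$, so (A) holds. By \eqref{eq:rec}, the argument of $\ell$ in (B) is a positive multiple of $z^{s+d_2+1}(1+x)^\omega$. This is $\succeq0$ for $s<d_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faces}]
Part (a) follows from Theorem~\ref{thm:mixed}(b) and Proposition~\ref{prop:bal}.

For (b) we use induction on $t$, starting from (a). Let $t\ge3$. Since $s\le d$, we have $\omega-s\ge(t-1)d$ and $\omega(L)\le(\omega-s)-(t-3)d$. Lemma~\ref{lem:g}(ii), the induction hypothesis and \eqref{eq:shift} give
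\[x^sg\preceq x^sf_{L[\tau\setminus\sigma]}\preceq x^sF_{t-1}(m-s,\omega-s)=z^sF_{t-1}(m,\omega).\]
Now apply Corollary~\ref{cor:key} with $\ell=[x^{j+1}]$.

In (c), the case $j=\omega-1$ follows by dividing the inequality of Theorem~\ref{thm:main} by $\binom{k-1}{\omega-1}$ and letting $k\to\infty$. For $j=d+1$ we need a linear version of the argument in~\cite{CKKKL}.

\begin{claim}\label{claim}
Let $N=N_1\cap\dots\cap N_q$ be an intersection of $d$-Leray complexes on $[m]$, with $\omega(N)\le\omega$ and $d<\omega\le m$. In $\Lambda([m])/(\theta_1)$, the elements $e_\rho$ with $|\rho|=d+1$ and $\rho\notin N$ span a space of dimension at least $\sum_{i\in[q]}\binom{h_i+d}{d+1}$, for some integers $h_i\ge0$ with sum $m-\omega$.
\end{claim}
\begin{poc}
Let $W$ be a largest face of $N_1$, and put $w=\max\{|W|,\omega\}$. By \eqref{eq:mu}, the dimension of $\Lambda[N_1]/(\theta_1)$ in degree $d+1$ is the number of faces of $\Delta(N_1)$ of size $d+1$ that avoid the vertex $1$. The $(d+1)$-subsets of $[m]\setminus[w-d]$ avoid $1$, and by Lemma~\ref{lem:level} they are not faces of $\Delta(N_1)$. So the non-faces of $N_1$ of size $d+1$ span a space $U$ of dimension at least $\binom{m-w+d}{d+1}$ modulo $\theta_1$.

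Put $h_1=m-w$. If $w=\omega$, as is always the case for $q=1$, we take the other $h_i$ to be zero. Otherwise consider the map to $\Lambda(W)/(\theta_1|_W)$ that sets $e_v=0$ for $v\notin W$. It kills $U$, and it sends the space in the claim onto the corresponding space for $N[W]=N_2[W]\cap\dots\cap N_q[W]$. Induction on $q$ completes the proof.
\end{poc}

We use induction on $t$, and for $t\ge2$ we apply Corollary~\ref{cor:key} with $\ell=[x^{d+2}]$. By \eqref{eq:shift}, condition (A) reads
\[\dim\phi\,\Lambda^{d+2-s}[L]\le[x^{d+2-s}]\,F_{t-1}(m-s,\omega-s).\]
For $s=0$ this is the induction hypothesis. For $s\ge2$ the right side is $\binom{m-s}{d+2-s}$, so Lemma~\ref{lem:g}(ii) applies. For $s=1$ we may assume $\tau=[m]$ and $\phi=\theta_1$, as in Lemma~\ref{lem:g}(iii). Multiplication by $\theta_1$ factors through $\Lambda[L]/(\theta_1)$. By Claim~\ref{claim}, the left side is therefore at most $\binom{m-1}{d+1}-\sum_{i\in[t-1]}\binom{h_i+d}{d+1}$ with $\sum_ih_i=m-\omega$. This counts the faces of size $d+1$ in a hyperplane complex with parameters $(m-1,\omega-1)$, and Proposition~\ref{prop:bal} gives (A).
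\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Let $\beta n\ge1$ be the largest size of an intersecting subfamily. Let $q$ be the probability that $k$ members, drawn independently and uniformly, intersect. Completing the set of drawn members at random to a $k$-set produces a uniformly random $k$-set, so $q\ge\alpha$.

Repeat every member $N$ times and let $K$ be the resulting nerve. For $N\ge td$, Theorem~\ref{thm:main} gives $m_k(K)\le m_k(E_d(Nn,t,N\beta n))$. Divide by $(Nn)^k/k!$ and let $N\to\infty$. Multisets with a repeated vertex are negligible, so we obtain $q\le\pi_k(\beta)$. Hence $\beta\ge\pi_k^{-1}(\alpha)$.

For sharpness, fix $\beta\in(0,1]$. The complex $E_d(n,t,\lfloor\beta n\rfloor)$ is the nerve of a family in $\cF_{t,d}$, and its density of faces of size $k$ tends to $\pi_k(\beta)$. For large $n$ this density exceeds any given $\alpha<\pi_k(\beta)$. So the constant cannot be increased, and for $\alpha\le\pi_k(0)$ no positive constant works.
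\end{proof}

\section{Decomposing a Leray complex}\label{sec:key}
We prove Lemma~\ref{lem:key} in two steps. The first bounds $f_K$ by a sum over the facets of $\Delta(X)$. The second compares this sum with an average over hyperplane complexes.

\subsection{A linear substitute for an interval partition}
Let $\rho\ne[n]$ be a face of $\Delta(X)$ of size $a+s$ and level $s$. By shiftedness, $\rho$ fails to be a facet exactly when $\rho\cup\{a+1\}\in\Delta(X)$. Thus adding $a+1$ is a bijection from the non-maximal faces of size $a+s$ and level $s$ to the faces of size $a+s+1$ containing $[a+1]$. The number of facets of size $a+s$ and level $s$ is therefore
\begin{equation}\label{eq:nu}
\nu(a,s)=\mu(a,s)-\mu(a+1,s-1)-\mu(a+1,s),
\end{equation}
where $\mu(\cdot,-1)=\mu(n+1,\cdot)=0$. Up to indexing, these are the iterated Betti numbers of~\cite{DR}.

For $\tau\in X$ we regard $\Lambda(\tau)$ as a subalgebra of $\Lambda[X]$.

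\begin{lemma}\label{lem:span}
Let $X$ be any complex on $[n]$. To each facet $\rho$ of $\Delta(X)$ one can assign a face $\tau_\rho\in X$ with $|\tau_\rho|=|\rho|$, and a non-zero product $\phi_\rho\in\Lambda(\tau_\rho)$ of $s(\rho)$ linear forms, so that
\[\Lambda[X]=\sum_\rho\phi_\rho\,\Lambda(\tau_\rho).\]
\end{lemma}
\begin{proof}
For $u\in\Lambda[X]$ and $\tau\in X$, let $u(\tau)$ be the coefficient of $e_\tau$ in $u$. Put $\theta_{n+1}=0$ and $W_{a,s}=\theta_{[a]}\Lambda^s[X]$. We choose families of faces $\cB_n,\cB_{n-1},\dots,\cB_0$ in this order, so that $\cB_a$ consists of $\nu(a,s)$ faces of size $a+s$ for each $s\ge0$. Once the families $\cB_b$ with $b>a$ have been chosen, let
\[Z_a=\{u\in\Lambda[X]:(\theta_Cu)(\tau)=0\text{ for all }b>a,\ \tau\in\cB_b,\ C\subseteq[b]\}.\]
This is a graded subspace, and it is closed under multiplication by $\theta_{a+1}$. We maintain the property
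\begin{equation}\label{eq:inv}
Z_a\cap\theta_{[a+1]}\Lambda[X]=0,
\end{equation}
which is trivial for $a=n$.

Assume \eqref{eq:inv} for some $a\ge0$, and let $U_s=Z_a\cap W_{a,s}$. Multiplication by $\theta_{a+1}$ maps $W_{a,s}$ onto $W_{a+1,s}$, and its kernel contains $W_{a+1,s-1}$. By \eqref{eq:inv}, the kernel also contains $U_s$, and $U_s\cap W_{a+1,s-1}=0$. So $\dim U_s\le\nu(a,s)$ by \eqref{eq:mu} and \eqref{eq:nu}.

The complex $X$ has at least $\nu(a,s)$ faces of size $a+s$. We can therefore choose $\nu(a,s)$ of them so that no non-zero element of $U_s$ vanishes on all the chosen faces. Do this for every $s$, and let $\cB_a$ be the resulting family. The conditions with $b=a$ and $C=\varnothing$ now give $Z_{a-1}\cap\theta_{[a]}\Lambda[X]=0$, which is \eqref{eq:inv} for $a-1$. At the end we obtain $Z_{-1}=0$.

It remains to dualize. Give $\Lambda[X]$ the inner product in which the $e_\sigma$, $\sigma\in X$, are orthonormal. Let $\tau\in\cB_a$ have size $a+s$. The orthogonal projection $u\mapsto u|_\tau$ onto $\Lambda(\tau)$ is an algebra homomorphism, and $\theta_1|_\tau,\dots,\theta_a|_\tau$ are linearly independent by genericity. Choose an orthonormal basis $y_1,\dots,y_{a+s}$ of the linear forms in $\Lambda(\tau)$ whose first $a$ members span the same space as these restrictions. Put $\phi=y_{a+1}\cdots y_{a+s}$.

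The equations $(\theta_Cu)(\tau)=0$ for all $C\subseteq[a]$ are equivalent to $(y_Cu)(\tau)=0$ for all $C\subseteq[a]$. The products $y_D$ form an orthonormal basis of $\Lambda(\tau)$, and these equations say that $u|_\tau$ has coefficient zero at $y_D$ whenever $D\supseteq\{a+1,\dots,a+s\}$. In other words, they say that $u$ is orthogonal to $\phi\Lambda(\tau)$. Since $Z_{-1}=0$, the spaces $\phi\Lambda(\tau)$ span $\Lambda[X]$. Finally, match the faces of size $a+s$ in $\cB_a$ with the facets of $\Delta(X)$ of size $a+s$ and level $s$ in any way.
\end{proof}

\subsection{Averaging over the facets}
\begin{lemma}\label{lem:avg}
Let $n\ge d$, and let $X$ be a $d$-Leray complex on $[n]$ containing all $d$-sets. There are numbers $\lambda_d,\dots,\lambda_n\ge0$ with sum $1$, and polynomials $R_{d+1},\dots,R_n$ in $z$ of degree less than $d$ with non-negative coefficients, such that for all polynomials $F_d,\dots,F_n$,
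\[\sum_\rho z^{s(\rho)}F_{|\rho|}=\sum_{m=d}^n\lambda_mP^d_{n-m}F_m-\sum_{m=d+1}^nR_m\big(F_{m-1}-(1-z)F_m\big).\]
Here $\rho$ ranges over the facets of $\Delta(X)$.
\end{lemma}
\begin{proof}
The complex $\Delta(X)$ contains all $d$-sets, so its facets have size at least $d$. By Lemma~\ref{lem:level} they have level at most $d$. For $d\le m\le n$ and $0\le s\le d$, let $T_{m,s}$ be the number of faces of $\Delta(X)$ of size $m$ and level $s$. Define
\[T_m=\sum_{s=0}^dT_{m,s}z^s,\qquad c_m=\frac{T_m(1)}{P^d_{n-m}(1)},\qquad R_m=\frac{T_m-c_mP^d_{n-m}}{1-z}.\]
The last numerator vanishes at $z=1$, so $R_m$ is a polynomial of degree less than $d$. Its coefficients are the partial sums of those of the numerator. Since $T_d=P^d_{n-d}$, we have $c_d=1$ and $R_d=0$. Put also $T_{n+1}=c_{n+1}=R_{n+1}=0$.

\begin{claim}
Every $R_m$ has non-negative coefficients.
\end{claim}
\begin{poc}
Clearly $R_n=0$, so let $m<n$. Let $\rho$ be a face of $\Delta(X)$ of size $m$. Deleting one element of the multiset $M(\rho)$ gives $M(\rho')$ for an $m$-set $\rho'$ that is coordinatewise at most $\rho$. By shiftedness, $\rho'$ is a face too.

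We use the usual double count for families of multisets closed under deletion. Count pairs $(M,v)$, where $M=M(\rho)$ for a face of size $m$ and level $s\ge1$, and $v\in[n-m]$. Weight each pair by the multiplicity of $v$ in $M$. Each $M$ has total weight $s$, while each multiset $M-v$ receives weight at most $(s-1)+(n-m)$. Hence
\[s\,T_{m,s}\le(n-m+s-1)\,T_{m,s-1},\]
which means that $T_{m,s}/p_{n-m,s}$ is non-increasing in $s$. The coefficients of $T_m-c_mP^d_{n-m}$ are thus first non-negative and then non-positive. As they sum to zero, their partial sums are non-negative.
\end{poc}

Let $N_m$ be the sum of $z^{s(\rho)}$ over the facets of size $m$. By the bijection preceding \eqref{eq:nu}, its coefficient at $z^s$ is $T_{m,s}-\sum_{i\le s}T_{m+1,i}$ for $s\le d$. For $m<n$ we have $T_{m+1}=c_{m+1}P^d_{n-m-1}+(1-z)R_{m+1}$. Taking partial sums of coefficients up to degree $d$ turns this into $c_{m+1}P^d_{n-m}+R_{m+1}$. With $\lambda_m=c_m-c_{m+1}$ we conclude that
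\[N_m=\lambda_mP^d_{n-m}+(1-z)R_m-R_{m+1},\]
and this also holds for $m=n$. Setting $z=1$ shows that $\lambda_m\ge0$, and $\sum_m\lambda_m=c_d=1$. Multiplying by $F_m$ and summing over $m$ gives the identity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Add all sets of size at most $d$ to $X$, leaving $K$ unchanged. The complex $X$ remains $d$-Leray and gains no face of size greater than $\omega$, so the hypotheses still hold. Put $F_m=(1+x)^m$ for $d\le m<\omega$. By Lemma~\ref{lem:g}(ii), the inequality in (A) then also holds when $d\le|\tau|\le\omega$. The inequality in (B) also holds when $d<m\le\omega$, because $F_{m-1}=(1-z)F_m$ there.

Take the pairs $(\tau_\rho,\phi_\rho)$ from Lemma~\ref{lem:span}. The quotient map $\Lambda[X]\to\Lambda[K]$ is a surjective algebra homomorphism that sends $\Lambda(\tau)$ onto $\Lambda[K[\tau]]$. Hence $\Lambda[K]=\sum_\rho\phi_\rho\Lambda[K[\tau_\rho]]$. Comparing dimensions in each degree gives
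\[f_K\preceq\sum_\rho x^{s(\rho)}g_{K[\tau_\rho],\phi_\rho}.\]
We apply $\ell$ and use (A), and then Lemma~\ref{lem:avg} together with (B):
\[\ell(f_K)\le\ell\Big(\sum_\rho z^{s(\rho)}F_{|\rho|}\Big)\le\sum_{m=d}^n\lambda_m\,\ell(P^d_{n-m}F_m).\]

For $d\le m\le\omega$, the polynomial $P^d_{n-m}F_m$ counts the subsets of $[n]$ with at most $d$ elements larger than $m-d$, by \eqref{eq:join}. These families grow with $m$, so $P^d_{n-m}F_m\preceq P^d_{n-\omega}F_\omega$. The average above is therefore at most $\max_{\omega\le m\le n}\ell(P^d_{n-m}F_m)$.
\end{proof}

\section{Concluding remarks}\label{sec:rmk}
\subsection{Exact face numbers for three or more factors}
The term $(t-2)d$ in Theorem~\ref{thm:faces}(b) comes only from Lemma~\ref{lem:g}(ii). Passing to the link of an $s$-set lowers the largest face size by at least $s$, whereas deleting $s$ vertices need not lower it at all. By Corollary~\ref{cor:key} and \eqref{eq:shift}, a positive answer to the following question would remove this term.

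\begin{question}
Let $L$ be an intersection of $t$ $d$-Leray complexes on $m$ vertices with $\omega(L)\le\omega$. Let $\phi$ be a non-zero product of $s$ linear forms, where $td+s\le\omega\le m$. Is $g_{L,\phi}\preceq F_t(m-s,\omega-s)$?
\end{question}

Lemma~\ref{lem:g}(iii) answers this for $t=1$, and Claim~\ref{claim} answers it for $s=1$ and the coefficient of $x^{d+1}$.

\subsection{Three or more factors of different dimensions}
When the $d_i$ differ, the best choice of $h_1,\dots,h_t$ can depend on the size of the faces being counted. Condition (A) involves several sizes at once, and this is why Theorem~\ref{thm:mixed}(a) is stated for a fixed value of $x$. We do not know whether Theorem~\ref{thm:mixed}(b) holds for $t\ge3$, even asymptotically.

\end{document}
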